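\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Shortest $k$-radius sequences when the radius is large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_k(n)$ be the least length of a sequence over an $n$-element alphabet in which any two symbols appear somewhere at most $k$ positions apart. We study $f_k(n)$ for $k$ larger than $\sqrt n$. We prove that
(1) $f_k(n)\ge \frac{n^2}{2k}+\frac n\pi-O\bigl(k+\frac{n^2}{k^2}\bigr)$ for all $k\le n$, and
(2) $f_k(n)=(q+1)n+O(k+q^2)$ whenever $q$ is a prime power and $2qk\le n\le(2q+1)k-3q$.
Thus $f_k(n)$ has an unavoidable second term of order $n$, and the best constant in (1) lies between $1/\pi$ and $1/2$. Further, (3) we construct \emph{optimal} $\lfloor cn\rfloor$-radius sequences for all $c$ in an infinite family of intervals and all large $n$. For these $c$, this solves a problem of Jaromczyk, Lonc and Truszczy\'nski. Finally, (4) we show that $f_k(4k+1)=12k+O(1)$ and confirm their conjecture that the known lower bound is not attained for $n=4k+1$.

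\medskip\noindent
\emph{Key words:} $k$-radius sequences, Fisher's inequality, difference sets
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $A$ be an alphabet of $n$ symbols and let $k$ be a positive integer. A sequence $x_1,\ldots,x_m$ over $A$ is a \emph{$k$-radius sequence} if, for any two distinct symbols $a$ and $b$, some positions $i$ and $j$ satisfy $x_i=a$, $x_j=b$ and $|i-j|\le k$. The smallest possible value of $m$ is denoted by $f_k(n)$. For instance,
\begin{equation}\label{eq:example}
0,1,3,4,6,7,8,9,1,2,4,5,6,7,8,9,2,0,5,3
\end{equation}
is a $4$-radius sequence over $\{0,\ldots,9\}$, so $f_4(10)\le 20$.

Jaromczyk and Lonc \cite{JL} introduced these sequences to model a computation on all pairs of $n$ objects, performed in a first-in-first-out memory with room for $k+1$ of them. The length of the sequence is the number of read operations. One occurrence of a symbol has at most $2k$ other terms within distance $k$. Hence every symbol occurs at least $\frac{n-1}{2k}$ times, and
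\begin{equation}\label{eq:count}
f_k(n)\ge n\left\lceil\frac{n-1}{2k}\right\rceil .
\end{equation}
The general lower bound of \cite{JL} adds to (\ref{eq:count}) a correction, at most $k$, for the two ends of the sequence.

Later work has dealt mostly with upper bounds. Following Ghosh's solution for $k=1$ \cite{G} and the constructions of Blackburn and McKee \cite{BM}, Blackburn \cite{Bl} proved that $f_k(n)\sim\frac{n^2}{2k}$ for each fixed $k$. Jaromczyk, Lonc and Truszczy\'nski \cite{JLT} did so constructively, with error $O(n^{1+\varepsilon})$, and obtained the same leading term for $k=\lfloor n^\alpha\rfloor$, $0<\alpha<1$. For fixed $k$, D\k ebski, Lonc and Rz\k a\.zewski \cite{DLR} reduced the error to $O(n\log n)$. Bondy, Lonc and Rz\k a\.zewski \cite{BLR} found optimal sequences for infinitely many $n$ when $k$ is a prime power. The closest earlier work is that of D\k ebski and Lonc \cite{DL}, who constructed short sequences of large radius.

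Two questions in \cite{JLT} are the starting point of this paper. The first asks for asymptotically optimal sequences when $k=\lfloor cn\rfloor$ and $c<\frac12$. The second asks whether the lower bound of \cite{JL} can be improved, and it is conjectured there that this bound is not tight for $n=4k+1$.

Our results are as follows. We show that
\[
f_k(n)\ge\frac{n^2}{2k}+\frac n\pi-O\Bigl(k+\frac{n^2}{k^2}\Bigr)
\]
(Theorem \ref{thm:fisher}). This is an analogue of Fisher's inequality for block designs: once $k$ is much larger than $\sqrt n$, many pairs of symbols have to meet repeatedly. For $\sqrt n\ll k\ll n$ it follows that the bound of \cite{JL} is too small by $\Omega(n)$ whenever the fractional part of $\frac{n-1}{2k}$ is at least $0.7$. In the other direction, let $q$ be a prime power. We determine $f_k(n)$ up to $O(k+q^2)$ for $2qk\le n\le(2q+1)k-3q$, that is, essentially when $\frac n{2k}$ lies in $[q,q+\frac12]$ (Corollary \ref{cor:half}). On a part of this range we find the exact value:
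\[
f_{\lfloor cn\rfloor}(n)=(q+1)n\qquad\mbox{if }\ \frac{q+1}{2q^2+2q+1}<c<\frac1{2q}\ \mbox{ and $n$ is large}
\]
(Corollary \ref{cor:linear}). Finally, for $n=2qk+1$ with $2\le q\ll k$, we prove that (\ref{eq:count}) is too small by at least $(1-o(1))n$ (Theorem \ref{thm:multiple}), and we confirm the conjecture (Theorem \ref{thm:conj}).

Replacing the points of a finite plane by groups of symbols is a standard device for covering designs (see \cite{F}). To the author's knowledge, the use of finite geometry and difference sets for $k$-radius sequences goes back to \cite{DL,BLR}. The author could not consult the full texts of these two papers, and the construction in Section \ref{sec:exact} is the part most likely to overlap with them. No proof below depends on their results.

All constants implied by $O(\cdot)$ are absolute. We repeatedly use the fact that erasing all occurrences of a symbol from a $k$-radius sequence leaves a $k$-radius sequence over the remaining symbols.

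\section{Main construction}\label{sec:main}

In this section we build a $k$-radius sequence over nearly $(2k)(q+\frac12)$ symbols in which, apart from a few additional terms, each symbol occurs $q+1$ times. As in \cite{JLT}, we split the alphabet into an odd number of classes and visit them cyclically. This takes $q$ occurrences of each symbol. The last occurrence does two jobs: it covers the pairs inside the classes, and it covers the pairs between classes that the cyclic visits missed.

Let $q$ be a prime power and let $k\ge2q$. We set
\[
S=\left\lfloor\frac{(2q+1)(k-1)}{q}\right\rfloor,\qquad
w_i=\left\lfloor\frac{(i+1)S}{2q+1}\right\rfloor-\left\lfloor\frac{iS}{2q+1}\right\rfloor\quad(i\in\Z).
\]
The number $w_i$ depends only on $i$ modulo $2q+1$, and $w_0+\cdots+w_{2q}=S$.

\begin{lem}\label{lem:widths}
We have $S\ge k$ and $qS\ge(2q+1)k-3q$. Moreover, for every $i$,
\[
w_i\ge1,\qquad q(w_i-1)\le k,\qquad w_i+w_{i+1}+\cdots+w_{i+q-1}\le k-1 .
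\]
\end{lem}
\begin{proof}
By the definition, $S\ge2(k-1)\ge k$ and $qS\ge(2q+1)(k-1)-(q-1)=(2q+1)k-3q$. A sum of $j$ consecutive numbers $w_i$ lies between $\lfloor\frac{jS}{2q+1}\rfloor$ and $\lceil\frac{jS}{2q+1}\rceil$. Since $1\le\frac S{2q+1}\le\frac{k-1}q$, the remaining claims follow by taking $j=1$ and $j=q$.
\end{proof}

Our alphabet is the set of $qS$ triples
\[
A=\{(i,\alpha,u):\ i\in\Z_{2q+1},\ \alpha\in\F_q,\ 1\le u\le w_i\}.
\]
The \emph{cell} $\mathbf c(i,\alpha)$ is the sequence $(i,\alpha,1),(i,\alpha,2),\ldots,(i,\alpha,w_i)$.

We fix a primitive element $\omega$ of $\F_{q^2}$ and a nonzero $\F_q$-linear map $\lambda:\F_{q^2}\to\F_q$. For $\xi\in\F_{q^2}$, the \emph{lap} of $\xi$ is the concatenation
\[
\mathbf l(\xi)=\mathbf c(0,\lambda(\xi)),\ \mathbf c(1,\lambda(\omega\xi)),\ \ldots,\ \mathbf c(2q,\lambda(\omega^{2q}\xi)).
\]
We arrange the laps into two cyclic sequences,
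\[
\mathbf h_0=\mathbf l(0),\qquad \mathbf h_1=\mathbf l(1),\mathbf l(\omega^{-1}),\ldots,\mathbf l(\omega^{-(q^2-2)}).
\]
In both of them $\mathbf l(\xi)$ is followed by $\mathbf l(\omega^{-1}\xi)$. The map $\lambda$ takes each value $q$ times, so every symbol occurs exactly $q$ times in $\mathbf h_0$ and $\mathbf h_1$ together.

\begin{lem}\label{lem:cells}
Let $0\le i\le 2q$, $1\le j\le q$ and $\alpha,\beta\in\F_q$. Somewhere in $\mathbf h_0$ or $\mathbf h_1$, the $j$-th cell after $\mathbf c(i,\alpha)$ is $\mathbf c(i+j,\beta)$.
\end{lem}
\begin{proof}
The $j$-th cell after the cell $\mathbf c(i,\lambda(\omega^i\xi))$ of $\mathbf l(\xi)$ is $\mathbf c(i+j,\lambda(\omega^e\xi))$, where $e=i+j$ if $i+j\le2q$ and $e=i+j-2(q+1)$ otherwise. In both cases $e-i\equiv j\not\equiv0\pmod{q+1}$, so $\omega^{e-i}\notin\F_q$. The kernel of $\lambda$ is one-dimensional over $\F_q$. Hence it contains both $\omega^i\xi$ and $\omega^e\xi$ only if $\xi=0$. The linear map $\xi\mapsto(\lambda(\omega^i\xi),\lambda(\omega^e\xi))$ is therefore a bijection onto $\F_q^2$, and some $\xi$ is mapped to $(\alpha,\beta)$.
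\end{proof}

\begin{lem}\label{lem:horizontal}
Let $1\le j\le q$. The symbols $(i,\alpha,u)$ and $(i+j,\beta,v)$ are within distance $k$ in $\mathbf h_0$ or $\mathbf h_1$, except possibly when $j=q$ and $v\ge u+2$.
\end{lem}
\begin{proof}
At the place given by Lemma \ref{lem:cells}, the second symbol comes $w_i+\cdots+w_{i+j-1}+v-u$ positions after the first. We apply Lemma \ref{lem:widths}. If $j<q$, this number is less than $w_i+\cdots+w_{i+j}\le k-1$. If $j=q$, it is at most $k-1+v-u$.
\end{proof}

Let $\mathbf g_i$ be a list of the $qw_i$ symbols with first coordinate $i$, in nondecreasing order of the third coordinate. Since $q$ and $2q+1$ are relatively prime, the cyclic sequence
\[
\mathbf h_2=\mathbf g_0,\mathbf g_{-q},\mathbf g_{-2q},\ldots,\mathbf g_{-2q\cdot q}
\]
contains every symbol once. In it, $\mathbf g_{i+q}$ is followed by $\mathbf g_i$ for every $i$.

\begin{lem}\label{lem:vertical}
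The following pairs of symbols are within distance $k$ in $\mathbf h_2$:
\begin{description}
\item[{\rm(i)}] $(i,\alpha,u)$ and $(i+q,\beta,v)$, where $v\ge u+2$;
\item[{\rm(ii)}] $(i,\alpha,u)$ and $(i,\beta,v)$, where $u\le v$ and $(u,v)\ne(1,w_i)$.
\end{description}
\end{lem}
\begin{proof}
In case (i), the segment from $(i+q,\beta,v)$ to $(i,\alpha,u)$ has at most $q(w_{i+q}-v+1)+qu\le q(w_{i+q}-1)$ terms. In case (ii), the segment of $\mathbf g_i$ joining the two symbols has at most $q(v-u+1)\le q(w_i-1)$ terms. Both numbers are at most $k$ by Lemma \ref{lem:widths}.
\end{proof}

\begin{thm}\label{thm:upper}
Let $q$ be a prime power, $k\ge2q$ and $n\le(2q+1)k-3q$. Then
\[
f_k(n)\le(q+1)n+3k+2q(2q+1).
\]
\end{thm}
\begin{proof}
Each of $\mathbf h_0,\mathbf h_1,\mathbf h_2$ has at least $S\ge k$ terms. We write down each of them once, followed by a repetition of its first $k$ terms. Symbols within distance $k$ in the cyclic sequence are then within distance $k$ in the written one. We concatenate the three results. Then, for each $i\in\Z_{2q+1}$, we append a list of the symbols $(i,\alpha,u)$ with $u\in\{1,w_i\}$. Each such list has at most $2q\le k$ terms.

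Two distinct elements of $\Z_{2q+1}$ can be written as $i$ and $i+j$ with $1\le j\le q$. Hence Lemmas \ref{lem:horizontal} and \ref{lem:vertical}(i) cover all pairs of symbols with different first coordinates. Lemma \ref{lem:vertical}(ii) and the appended lists cover all other pairs.

We have obtained a $k$-radius sequence over $qS\ge n$ symbols. It consists of $q+1$ occurrences of each symbol and at most $3k+2q(2q+1)$ further terms. Erasing $qS-n$ symbols completes the proof.
\end{proof}

\section{A lower bound for $k$ larger than $\sqrt n$}\label{sec:lower}

Throughout this section and the next one, $x_1,\ldots,x_m$ is a $k$-radius sequence over an $n$-element alphabet, and $r(a)$ is the number of occurrences of a symbol $a$. Two positions are \emph{close} if they are distinct and differ by at most $k$. We split the positions into $\lceil\frac m{k+1}\rceil$ \emph{blocks}, each consisting of at most $k+1$ consecutive positions. Distinct positions in one block are close.

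Let $K(a,b)$ be the number of ordered pairs $(i,j)$ of close positions with $x_i=a$ and $x_j=b$. We measure the redundancy of the sequence by
\[
E(a,b)=\begin{cases}K(a,b)-1&\mbox{if }a\ne b,\\ K(a,a)&\mbox{if }a=b,\end{cases}
\qquad e(a)=\sum_bE(a,b),\qquad W=\sum_ae(a).
\]
The matrix $E$ is symmetric and nonnegative. A position is close to at most $2k$ others, so
\begin{equation}\label{eq:waste}
0\le e(a)\le2kr(a)-(n-1),\qquad W\le2km-n(n-1).
\end{equation}

Our aim is to show that $W$ is large. Consider the symbols in a window of $2k+1$ positions. Their other occurrences have to fit into the blocks, and so many pairs of them meet again. Such a meeting is redundant if the two symbols are already close in the window. The next lemma makes this precise, with weights on the positions of the window.

\begin{lem}\label{lem:window}
Let $\rho=\frac{n-1}{2k}\ge2$ and $D=(2k+1)m-n^2$. For a function $g:\{-k,\ldots,k\}\to[0,1]$, let
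\[
G=\sum_ug(u),\qquad H=\sum_ug(u)^2,\qquad P=\sum_{|u-v|>k}g(u)g(v),
\]
where the last sum is over ordered pairs. Then
\[
k\left(\frac{\max(mG-D,0)}{m+2k}\right)^2\le\frac{\rho H}{\rho-1}\left(n+\frac W{\rho-1}\right)+\frac{(m+2k)P}{(\rho-1)^2}.
\]
\end{lem}
\begin{proof}
Let $z$ range over the $m+2k$ integers from $1-k$ to $m+k$, and let $A_z$ be the set of symbols occurring at positions in $[z-k,z+k]$. For each $a\in A_z$ we select one such position $p_z(a)$ holding $a$ and set $g_z(a)=g(p_z(a)-z)$. For $a\notin A_z$ we set $g_z(a)=0$. The position $p_z(a)$ and the offset $p_z(a)-z$ together determine $z$, so
\begin{equation}\label{eq:l2}
\sum_zg_z(a)^2\le r(a)H .
\end{equation}

For any symbols $a$ and $b$, equal or not, some position $z$ holding $b$ satisfies $a\in A_z$. Thus each symbol lies in at least $n$ sets $A_z$. There are $(2k+1)m$ pairs $(i,z)$ with $1\le i\le m$ and $|i-z|\le k$, and the sum of $g(i-z)$ over them is $mG$. Exactly $\sum_z|A_z|\ge n^2$ of these pairs satisfy $i=p_z(x_i)$. Each of the at most $D$ other pairs contributes at most $1$. Hence
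\begin{equation}\label{eq:l1}
\sum_z\sum_ag_z(a)\ge mG-D .
\end{equation}

By (\ref{eq:waste}), $r(a)\ge\rho\ge2$ for every $a$. For $a\in A_z$ and a block $B$, let $\nu_z(a,B)$ be the number of occurrences of $a$ in $B$ at positions other than $p_z(a)$. We define
\[
y_z(a)=\frac{g_z(a)}{r(a)-1},\qquad \mu(z,B)=\sum_{a\in A_z}y_z(a)\nu_z(a,B).
\]
Then $\sum_B\mu(z,B)=\sum_ag_z(a)$. There are at most $(m+2k)/k$ blocks, so (\ref{eq:l1}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cs}
\sum_z\sum_B\mu(z,B)^2\ge k\left(\frac{\max(mG-D,0)}{m+2k}\right)^2 .
\end{equation}

To bound the same sum from above, we fix $z$. For $a,b\in A_z$, let $N(a,b)=\sum_B\nu_z(a,B)\nu_z(b,B)$. If $a\ne b$, then $N(a,b)$ counts some of the close pairs counted by $K(a,b)$, and it does not count $(p_z(a),p_z(b))$. Therefore
\[
N(a,b)\le\begin{cases}
E(a,b)&\mbox{if $a\ne b$ and }|p_z(a)-p_z(b)|\le k,\\
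E(a,b)+1&\mbox{if $a\ne b$ and }|p_z(a)-p_z(b)|>k,\\
E(a,a)+r(a)-1&\mbox{if }a=b.
\end{cases}
\]
Distinct symbols have distinct selected positions. Hence the sum of $y_z(a)y_z(b)$ over the pairs in the second case is at most $P/(\rho-1)^2$. The inequality $2y_z(a)y_z(b)\le y_z(a)^2+y_z(b)^2$ and the symmetry of $E$ give $\sum_{a,b}y_z(a)y_z(b)E(a,b)\le\sum_ay_z(a)^2e(a)$. Consequently,
\begin{eqnarray*}
\sum_B\mu(z,B)^2&=&\sum_{a,b\in A_z}y_z(a)y_z(b)N(a,b)\\
&\le&\sum_a\frac{g_z(a)^2}{r(a)-1}\left(1+\frac{e(a)}{r(a)-1}\right)+\frac P{(\rho-1)^2}.
\end{eqnarray*}
We sum over $z$, using (\ref{eq:l2}) and the bounds $r(a)-1\ge\rho-1$ and $\frac{r(a)}{r(a)-1}\le\frac\rho{\rho-1}$. Comparing the result with (\ref{eq:cs}) proves the lemma.
\end{proof}

\begin{thm}\label{thm:fisher}
There is an absolute constant $C$ such that, for all $1\le k\le n$,
\[
f_k(n)\ge\frac{n^2}{2k}+\frac n\pi-C\left(k+\frac{n^2}{k^2}\right).
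\]
\end{thm}
\begin{proof}
Let $\rho=\frac{n-1}{2k}$. If $\rho<2$ or $k<\sqrt n$, then $n=O(k+n^2/k^2)$ and the claim follows from (\ref{eq:count}). So we assume that $\rho\ge2$ and $k\ge\sqrt n$. In particular, $k>\rho$. We may also assume that $m\le(\rho+1)n$, since $(\rho+1)n\ge\frac{n^2}{2k}+\frac n2$. Together with $m\ge\rho n$ and (\ref{eq:waste}), this gives
\[
m=2k\rho^2\bigl(1+O(1/\rho)\bigr),\qquad W\le2kn=O(k^2\rho),\qquad 0\le D\le2kn+m=O(km/\rho).
\]

We apply Lemma \ref{lem:window} with $g(u)=\cos\frac{\pi u}{2k}$. Then $H=k$. Comparing sums with integrals, we get $G=\frac4\pi k+O(1)$ and
\[
P=2k^2\int_0^1\!\!\int_{-1}^{s-1}\cos\frac{\pi s}2\cos\frac{\pi t}2\,dt\,ds+O(k)=\left(\frac8{\pi^2}-\frac2\pi\right)k^2+O(k).
\]
As $k>\rho$, the lemma yields
\[
\frac{16}{\pi^2}k^3\le2kn+\frac{kW}\rho+\left(\frac{16}{\pi^2}-\frac4\pi\right)k^3+O\left(\frac{k^3}\rho\right).
\]
It follows that
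\[
W\ge\frac4\pi k^2\rho-2n\rho-O(k^2)=\frac{2kn}\pi-O\left(k^2+\frac{n^2}k\right).
\]
By (\ref{eq:waste}), $m\ge\frac{n(n-1)}{2k}+\frac W{2k}$, and the theorem follows.
\end{proof}

\begin{cor}\label{cor:second}
Consider sequences of pairs $(n,k)$ with $k/\sqrt n\to\infty$ and $k/n\to0$, and write $f_k(n)=\frac{n^2}{2k}+\gamma(n,k)\,n$. Along every such sequence, $\liminf\gamma(n,k)\ge\frac1\pi$. For every $\gamma\in[\frac12,1]$, there is such a sequence along which $\gamma(n,k)\to\gamma$.
\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{thm:fisher}. For the second, let $q\ge5$ run through the primes, and take $k=q^2$ and $n=2qk+2+\lfloor(2-2\gamma)(k-3q-2)\rfloor$. By (\ref{eq:count}) and Theorem \ref{thm:upper}, $f_k(n)=(q+1)n+o(n)$. Moreover, $q+1-\frac n{2k}\to\gamma$.
\end{proof}

\begin{remark}\rm
The threshold $\sqrt n$ has the right order of magnitude, as the following construction in the spirit of \cite{BLR} shows. Let $k$ be a prime power, $v=k^2+k+1$ and $n=2v-1$. Take a Singer difference set $0\le d_0<\cdots<d_k<v$ modulo $v$ (see Section \ref{sec:exact}) and extend it by $d_{i+k+1}=d_i+v$. The differences $d_{i+j}-d_i$ with $0\le i\le k$ and $1\le j\le k$ are exactly $1,\ldots,v-1$, and $\gcd(v,n)=1$. Hence the first $(k+1)n+k$ numbers $d_i$, reduced modulo $n$, form a $k$-radius sequence. Its length is $\frac{n(n-1)}{2k}+k$, and $k\sim\sqrt{n/2}$.
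\end{remark}

\section{The case of $n$ close to a multiple of $2k$}\label{sec:multiple}

For $n=2qk+1$, the bound (\ref{eq:count}) allows every symbol to occur just $q$ times. We now show that very few symbols can do so. Their number is bounded independently of $k$.

\begin{thm}\label{thm:multiple}
Let $q\ge2$ and $0\le d\le k$ be integers, and let $n=2qk+1-d$. Then
\[
f_k(n)\ge(q+1)n-36q(q+d).
\]
\end{thm}
\begin{proof}
We may assume that $m\le(q+1)n$. Since $n\le2q(k+1)$, the number $h$ of blocks is then at most $2q(q+1)$. Every symbol occurs at least $q$ times. Let $Z$ be the set of symbols that occur exactly $q$ times. Then $m\ge(q+1)n-|Z|$, and $e(a)\le d$ for $a\in Z$ by (\ref{eq:waste}).

If two occurrences of a symbol $a\in Z$ were close, then at most $3k-1+2k(q-2)<n-1$ other symbols would occur close to $a$, which is impossible. So $a$ occurs in a set $T_a$ of exactly $q$ blocks. For distinct $a,b\in Z$, the number $t_{ab}=|T_a\cap T_b|$ is at most $q$ and at most $K(a,b)$. Hence $t_{ab}(t_{ab}-1)\le qE(a,b)$. We also put $t_{aa}=q$.

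For an ordered pair of distinct blocks $B,B'$, let $M(B,B')$ be the number of symbols of $Z$ that occur in both. Then $\sum M(B,B')=q(q-1)|Z|$ and
\[
\sum M(B,B')^2=\sum_{a,b\in Z}t_{ab}(t_{ab}-1)\le q(q-1+d)|Z| .
\]
There are fewer than $h^2$ pairs $(B,B')$, so the Cauchy--Schwarz inequality gives
\[
|Z|\le\frac{h^2(q-1+d)}{q(q-1)^2}\le4q\left(\frac{q+1}{q-1}\right)^2(q-1+d)\le36q(q+d).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:half}
If $q$ is a prime power and $2qk\le n\le(2q+1)k-3q$, then
\[
f_k(n)=(q+1)n+O(k+q^2).
\]
\end{cor}
\begin{proof}
The assumption implies $k\ge3q$, so the upper bound follows from Theorem \ref{thm:upper}. The lower bound follows from (\ref{eq:count}) if $n\ge2qk+2$, and from Theorem \ref{thm:multiple} with $d\le1$ otherwise.
\end{proof}

For $n=4k+1$, the general lower bound of \cite{JL} equals $2n+k=9k+2$. It is attained for $k=1$ \cite{G}. The computer searches reported in \cite{JLT} show that it is not attained for $k=2$ and $k=3$. The next theorem settles all remaining cases of the conjecture made there.

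\begin{thm}\label{thm:conj}
For every $k$, $f_k(4k+1)\ge12k-33$. For every $k\ge4$, $f_k(4k+1)>9k+2$.
\end{thm}
\begin{proof}
Let $n=4k+1$ and let $Z$ be the set of symbols that occur exactly twice. Then $|Z|\ge3n-m$. Let $a\in Z$ occur at positions $s<t$. The terms close to $s$ or $t$ must be the $4k$ other symbols, each appearing once. Hence $s>k$, $t\le m-k$ and $t-s\ge2k+1$. We assign to $a$ the point $(u,v)=(s-k,\,t-3k-1)$, which satisfies
\[
1\le u\le v\le m-4k-1 .
\]
Points assigned to distinct symbols have distinct first coordinates. They also differ by more than $k$ in some coordinate, since otherwise the two symbols would meet twice. Therefore, if a set of integers is split into $h$ intervals of at most $k+1$ elements, then at most $\binom{h+1}2$ of the points have both coordinates in this set.

If $m\le3n$, then $m-4k-1\le8(k+1)$ and $|Z|\le36$. So in every case $m\ge3n-36=12k-33$.

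Suppose now that $m\le9k+2$. Then $|Z|\ge3k+1$ and $m-4k-1\le5k+1$. Taking $h=5$ gives $|Z|\le15$, a contradiction for $k\ge5$. For $k=4$, at most one point has $u=1$, and the others have both coordinates in $\{2,\ldots,21\}$. Taking $h=4$ gives $|Z|\le11<13$, again a contradiction.
\end{proof}

\section{Construction of optimal $k$-radius sequences for $k=\lfloor cn\rfloor$}\label{sec:exact}

The term $3k$ in Theorem \ref{thm:upper} is of order $n$ when $k=\lfloor cn\rfloor$. We now remove it, for a shorter range of $n$, by alternating the lines of a projective plane with the lines of an affine plane.

Let $q$ be $1$ or a prime power, and let $v=q^2+q+1$. By Singer's theorem \cite{S}, there is a set $\Delta\subseteq\Z_v$ of size $q+1$ such that every nonzero residue is the difference of exactly one ordered pair of elements of $\Delta$. For $q=1$ we take $\Delta=\{0,1\}$. We call the translates $\Delta+j$ \emph{lines}. Every residue lies on $q+1$ lines, any two residues lie on a common line, and two distinct lines share exactly one residue.

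Let $k\ge2q$, and let $s=\lfloor\frac{k+1-q}q\rfloor$ and $t=\lfloor\frac{k+1-q}{q+1}\rfloor$. Both numbers are positive. The alphabet is the disjoint union of
\[
X=(\Z_v\setminus\Delta)\times\{1,\ldots,s\}\qquad\mbox{and}\qquad Y=\Z_v\times\{1,\ldots,t\}.
\]
The \emph{height} of a symbol $(p,u)$ is $(u-\frac12)/s$ if it belongs to $X$, and $(u-\frac12)/t$ if it belongs to $Y$.

For $1\le j\le v-1$, let $X_j$ list the symbols $(p,u)\in X$ with $p\in\Delta+j$. For $0\le j\le v-1$, let $Y_j$ list the symbols $(p,u)\in Y$ with $p\in\Delta+j$. Every list is arranged in nondecreasing order of height. The lists have $qs$ and $(q+1)t$ terms, respectively, and so none has more than $k+1-q$ terms. We define
\[
\mathbf s=Y_0,X_1,Y_1,X_2,Y_2,\ldots,X_{v-1},Y_{v-1}.
\]
Every symbol occurs exactly $q+1$ times in $\mathbf s$. For a symbol $(p,u)\in X$ this holds because the omitted line $\Delta$ does not contain $p$.

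\begin{lem}\label{lem:adjacent}
Let a list $U$ be followed in $\mathbf s$ by a list $V$. If $a\in U$, $b\in V$ and the height of $b$ is at most the height of $a$, then these occurrences of $a$ and $b$ are within distance $k$.
\end{lem}
\begin{proof}
Let $\theta$ be the height of $a$. Of the numbers $(u-\frac12)/s$, $1\le u\le s$, at most $\theta s+\frac12$ lie in $[0,\theta]$ and at most $(1-\theta)s+\frac12$ lie in $[\theta,1]$. The same holds with $t$ in place of $s$. The segment from $a$ to $b$ consists of terms of $U$ of height at least $\theta$ and terms of $V$ of height at most $\theta$. One of the two lists involves $q$ residues and the other $q+1$. So the number of terms in the segment is at most
\[
(1-\theta)|U|+\theta|V|+\frac{2q+1}2\le k+\frac32 .
\]
Being an integer, it is at most $k+1$.
\end{proof}

\begin{lem}\label{lem:radius}
The sequence $\mathbf s$ is a $k$-radius sequence over $X\cup Y$.
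\end{lem}
\begin{proof}
Two symbols of $Y$ lie in a common list $Y_j$. Two symbols of $X$ lie in a common list $X_j$, because a line through their residues cannot be $\Delta$. In both cases they are within distance $k$.

Let $a=(p,u)\in X$ and $b=(p',u')\in Y$. Suppose first that the height of $b$ is at most that of $a$. We choose a line $\Delta+j$, $0\le j\le v-1$, containing $p$ and $p'$. Since $p\notin\Delta$, we have $j\ne0$. So $a\in X_j$ and $b\in Y_j$, and Lemma \ref{lem:adjacent} applies to $X_j,Y_j$.

Otherwise, we choose a line $\Delta+j$ containing $p$ and $p'+1$. Again $j\ne0$. Now $b\in Y_{j-1}$ and $a\in X_j$, and Lemma \ref{lem:adjacent} applies to $Y_{j-1},X_j$.
\end{proof}

\begin{thm}\label{thm:exact}
Let $q$ be $1$ or a prime power, let $k\ge2q$, and let $n\le2qk+\frac k{q+1}-4q^2$. Then $f_k(n)\le(q+1)n$. If, in addition, $n\ge2qk+2$, then
\[
f_k(n)=(q+1)n .
\]
\end{thm}
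\begin{proof}
We have $qs\ge k+2-2q$ and $(q+1)t\ge k+1-2q$. Hence
\[
|X|+|Y|=q^2s+vt\ge q(k+2-2q)+\Bigl(q+\frac1{q+1}\Bigr)(k+1-2q)\ge2qk+\frac k{q+1}-4q^2\ge n .
\]
By Lemma \ref{lem:radius}, erasing all but $n$ symbols from $\mathbf s$ gives a $k$-radius sequence of length $(q+1)n$. If $n\ge2qk+2$, it is optimal by (\ref{eq:count}).
\end{proof}

For $q=2$ and $k\ge51$, Theorems \ref{thm:conj} and \ref{thm:exact} give
\[
12k-33\le f_k(4k+1)\le12k+3 .
\]

\begin{cor}\label{cor:linear}
Let $q$ be $1$ or a prime power. If $\frac{q+1}{2q^2+2q+1}<c<\frac1{2q}$, then
\[
f_{\lfloor cn\rfloor}(n)=(q+1)n
\]
for all sufficiently large $n$. If $q\ge2$ and $c=\frac1{2q}$, then $f_{\lfloor cn\rfloor}(n)=(q+1)n-O(q^2)$ for all sufficiently large $n$.
\end{cor}
\begin{proof}
Let $k=\lfloor cn\rfloor$. In both cases $\frac1c<2q+\frac1{q+1}$, so for large $n$ the upper bound of Theorem \ref{thm:exact} applies. In the first case, $n\ge2qk+2$ for large $n$. In the second case $n\ge2qk$, and we use (\ref{eq:count}) or Theorem \ref{thm:multiple} with $d\le1$.
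\end{proof}

Thus, for large $n$, the value $f_{\lfloor cn\rfloor}(n)$ equals $2n$, $3n$, $4n$ and $5n$ when $c$ lies in $(\frac25,\frac12)$, $(\frac3{13},\frac14)$, $(\frac4{25},\frac16)$ and $(\frac5{41},\frac18)$, respectively.

To illustrate the construction, let $q=1$ and $k=4$, so that $s=4$ and $t=2$. We write $p+3(u-1)$ for $(p,u)\in Y$, and $6,7,8,9$ for the symbols of $X$. Then
\[
Y_0=0,1,3,4,\qquad Y_1=1,2,4,5,\qquad Y_2=2,0,5,3,\qquad X_1=X_2=6,7,8,9 .
\]
The resulting sequence $\mathbf s$ is (\ref{eq:example}). By (\ref{eq:count}), it is optimal.

\section{Conclusions}

For $\sqrt n\ll k\ll n$, the accuracy of the counting bound (\ref{eq:count}) depends on the fractional part $\phi$ of $\frac{n-1}{2k}$. If $\phi$ is positive and stays away from $\frac12$ from below, and the integer part is a prime power, then the bound is correct up to $o(n)$. If $\phi$ stays above and away from $1-\frac1\pi\approx0.682$, then the bound is too small by $\Omega(n)$. If $\phi=0$, it is too small by at least $(1-o(1))n$. The last two statements need no assumption on the integer part.

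Blackburn \cite{Bl} noted that, for fixed $k$, the first-in-first-out rule does not affect the leading term of the number of reads. For large $k$ the rule can cost almost one more pass over the data. Indeed, let $n=2qk+1$ with $q\ge2$, and identify the objects with $\Z_n$. If arbitrary replacements are allowed, we can use the following cyclic single-change scheme (cf.\ \cite{McS}). For $t=0,\ldots,n-1$, keep $t,\ldots,t+k-1$ in memory, pass $t+qk,\ldots,t+2k,t+k$ through the remaining place, and discard $t$. This covers all pairs with $qn+k$ reads. By Theorem \ref{thm:multiple}, the first-in-first-out rule requires at least $(q+1)n-36q^2$.

Our results do not determine $f_{\lfloor cn\rfloor}(n)$ asymptotically for all $c$. For a prime power $q$ and $\frac1{2q+1}<c\le\frac{q+1}{2q^2+2q+1}$, they only place $f_{\lfloor cn\rfloor}(n)/n$ between $q+1$ and $q+1+3c+o(1)$. For the remaining $c$ the gap is wider. We also do not know the best constant in Theorem \ref{thm:fisher}, which lies in $[\frac1\pi,\frac12]$.

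Finally, it would be interesting to decide whether $f_k(n)=\frac{n^2}{2k}+O(n)$ holds uniformly in $k$. For $k\ge2\sqrt n$, Theorem \ref{thm:upper} with the least prime $q\ge\frac n{2k}$, together with the bound on prime gaps from \cite{BHP}, gives the error $O(n(n/k)^{0.525})$. A positive answer would seem to require a construction that does not rely on finite fields.

\end{document}
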